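# The smallest convex covering of sets of unit diameter under translation

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider Lebesgue's universal covering problem when the objects may be translated but not rotated. We show that a convex set containing a translate of every planar set of diameter $1$ has area at least $2\sqrt3+\pi/6-3\approx0.9877$. The bound is attained only by the region that a Reuleaux triangle sweeps as it turns in a unit square. The proof is elementary, and equilateral triangles are its only test objects. As consequences, the same region is the smallest-area convex covering when rotations by multiples of $2\pi/3$ are also allowed, and it is the smallest-area convex set in which a unit equilateral triangle can be turned around.

## 1 Introduction

Let $S$ be a family of planar objects and let $G$ be a group of motions of the plane. A closed set $K$ is a *$G$-covering* of $S$ if for each $X\in S$ there is $g\in G$ with $gX\subseteq K$. We write $T$ for the group of translations, and $G_k$ for the group generated by $T$ and the rotation by $2\pi/k$. A universal covering problem asks for a convex $G$-covering of $S$ of the smallest area.

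The best-known problem of this kind concerns the family $S_{\mathsf d}$ of all sets of diameter at most $1$. Lebesgue posed it in 1914 for the group of all isometries, and Pál [14] obtained the first bounds. It is still open. Gibbs [8] constructed a covering of area less than $0.8441$. Brass and Sharifi [6] proved the lower bound $0.832$, and recent computer-assisted work raised it to $0.8344$ [16, 17, 13]. Far fewer problems have exact answers. The classical one is the convex Kakeya problem: Pál [15] proved that the equilateral triangle of height $1$ is the smallest-area convex $T$-covering of the unit segments.

Our subject is the translative form of Lebesgue's problem, which asks for the smallest-area convex $T$-covering of $S_{\mathsf d}$. For background on Lebesgue's problem and its variants, see [5, Section 11.4] and [7, Section D15]. By a theorem of H. Jung [9], the disk of radius $1/\sqrt3$ is a $T$-covering of $S_{\mathsf d}$. Makeev [11] and Bezdek and Connelly [4] proved that it has the smallest perimeter, and that Jung's ball has the smallest mean width in every dimension. In high dimensions this ball also has the smallest volume up to a subexponential factor [2].

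In the plane the disk, of area $\pi/3$, does not have the smallest area, because the unit square is also a $T$-covering. One can further round off the corners of the square, keeping only the region $\Lambda$ swept by a Reuleaux triangle of width $1$ that turns inside it. The area of $\Lambda$ is
$$\alpha=2\sqrt3+\frac{\pi}{6}-3=0.987700\ldots$$
This region is classical (see [12] for bodies of constant width). As we recall it, the conjecture that $\Lambda$ is optimal is due to Bezdek and Connelly (see [3, 4] and [5, Section 11.4]), although we have not been able to check the original statement. An easy lower bound is $\sqrt3/2\approx0.866$. It comes from two opposite unit equilateral triangles, since the area of their convex hull is a convex function of their relative position [1]. We know of no better lower bound in the literature.

In this paper, we solve the problem. We show that $\Lambda$ is the smallest-area convex $T$-covering of $S_{\mathsf d}$, and that it is unique up to congruence. The same holds for the much smaller family $S_{\mathsf e}$ of equilateral triangles of side $1$, and for the group $G_3$ in place of $T$.

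Our proof uses a configuration resembling one of M. K. Jung, Yoon, Ahn, and Tokuyama [10], who studied $G_k$-coverings of closed curves of length $2$. They circumscribe four equilateral triangles, related by quarter turns, about a curve, and group them into two opposite pairs. The twelve sides bound a $12$-gon, and the positions of the triangles cancel in its perimeter. We place four such triangles *inside* the covering and consider the area of the $12$-gon spanned by their vertices. The positions now cancel to first order, and only a single product remains.

We use this product twice. Its sign, together with a winding argument, gives two directions in which opposite triangles are aligned. Its size shows that a small covering has width close to $1$ in these directions. Such a covering is therefore close to a rhombus, and we finish by estimating how much of each corner of the rhombus it can miss. The other tools are classical: Steiner symmetrization, and the choice of a direction by continuity as in Pál's work [14].

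We identify the plane with $\mathbb C$ and write $u_\theta=e^{i\theta}$. We use $\|X\|$ for the area of $X$. The *width of $X$ along $u_\theta$* is the length of its orthogonal projection to the line $\mathbb Ru_\theta$. A point $(x,y)$ *dominates* $(x',y')$ if $x\ge x'$ and $y\ge y'$. Throughout,
$$\rho=\frac1{2\sqrt3}=0.288675\ldots,\qquad \eta=2\rho-\frac12=0.077350\ldots$$
A unit equilateral triangle has inradius $\rho$ and circumradius $2\rho$.

## 2 Covering of sets of unit diameter

In this section, we describe $\Lambda$, check that it is a covering, and state the main theorem with its consequences.

### 2.1 Construction

For $0\le\tau\le\pi/3$, consider the arc
$$\gamma_\tau(t)=\bigl(1-\cos t,\ 1-\cos(\tau-t)\bigr),\qquad 0\le t\le\tau,$$
and the region between this arc and the coordinate axes,
$$N_\tau=\{(1-\cos t,\,y)\mid 0\le t\le\tau,\ 0\le y<1-\cos(\tau-t)\}.$$
Every point of the quadrant $x,y\ge0$ outside $N_\tau$ dominates a point of $\gamma_\tau$. The area of $N_\tau$ is
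$$\nu(\tau)=\int_0^\tau\bigl(1-\cos(\tau-t)\bigr)\sin t\,dt=1-\cos\tau-\frac\tau2\sin\tau. \tag{1}$$

Let $\Lambda$ be obtained from the square $[0,1]^2$ by removing $N_{\pi/6}$ and its symmetric copies at the other three corners. Along $\gamma_{\pi/6}$, the derivative $dy/dx=-\sin(\pi/6-t)/\sin t$ increases from $-\infty$ to $0$. Thus $\Lambda$ is a compact convex set, and $\|\Lambda\|=1-4\nu(\pi/6)=\alpha$.

The covering property of $\Lambda$ is not new. We include a short proof, based on the following classical theorem.

**Theorem 1** (Pál [14]; see also [12]). *Every planar set of diameter at most $1$ is contained in a convex body of constant width $1$.*

**Lemma 1.** *$\Lambda$ is a $T$-covering of $S_{\mathsf d}$.*

*Proof.* Let $X$ be a body of constant width $1$, so that its diameter is $1$. Translate it into $[0,1]^2$, where it touches all four sides. By Theorem 1 and symmetry, it suffices to show that $X$ misses $N_\tau$ for $\tau=\pi/6$.

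Suppose that $z=(1-\cos t,y)\in X\cap N_\tau$. Let $P$ and $P'$ be points of $X$ on the right side and the top side of the square. Write $P-z=(\cos t,p)$ and $P'-z=(q,h)$, where $h>\cos(\tau-t)$. Both vectors have length at most $1$, so $p\le\sin t$ and $q<\sin(\tau-t)$. Hence
$$\cos t-q>\cos t-\sin(\tau-t)>0,\qquad h-p>\cos(\tau-t)-\sin t>0.$$
Squaring and adding gives $|P-P'|^2>2-2\sin\tau=1$, a contradiction. ∎

### 2.2 The smallest-area covering and its consequences

**Theorem 2.** *Every convex $T$-covering of $S_{\mathsf e}$ has area at least $\alpha=2\sqrt3+\pi/6-3$, and equality holds only for congruent copies of $\Lambda$.*

The proof occupies Sections 3 and 4. We first derive three corollaries, in which uniqueness is meant up to congruence. The first is the solution of the translative Lebesgue problem.

**Corollary 1.** *$\Lambda$ is the unique smallest-area convex $T$-covering of $S_{\mathsf d}$. The same is true for the family of all bodies of constant width $1$, and for the family of all Reuleaux triangles of width $1$.*

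*Proof.* By Lemma 1, $\Lambda$ covers each of the three families. Every unit equilateral triangle lies in a Reuleaux triangle of width $1$, which belongs to all three families. So a $T$-covering of any of them is a $T$-covering of $S_{\mathsf e}$, and Theorem 2 applies. ∎

**Corollary 2.** *$\Lambda$ is the unique smallest-area convex $G_3$-covering of $S_{\mathsf d}$.*

*Proof.* Since $T\subset G_3$, the set $\Lambda$ is a $G_3$-covering. A rotation by $2\pi/3$ maps an equilateral triangle to a translate of itself. Hence every $G_3$-covering of $S_{\mathsf d}$ is a $T$-covering of $S_{\mathsf e}$. ∎

The last corollary answers Kakeya's question for convex sets when the needle is replaced by a triangle.

**Corollary 3.** *$\Lambda$ is the unique smallest-area closed convex set in which a unit equilateral triangle can be turned continuously through a full revolution.*

*Proof.* Such a set is a $T$-covering of $S_{\mathsf e}$. Conversely, the translate of a Reuleaux triangle of width $1$ that lies in $[0,1]^2$ depends continuously on its orientation. By the proof of Lemma 1 it lies in $\Lambda$, and so does the triangle spanned by its corners. ∎

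## 3 Covering of four triangles rotated by 90 degrees

In this section, we bound the area of a convex set that contains four unit equilateral triangles related by quarter turns.

Let $\triangle_\theta$ be the triangle with vertices $u_\theta(\pm\frac12+i\rho)$ and $-2i\rho u_\theta$. It is a unit equilateral triangle centered at the origin, with one side parallel to $u_\theta$. We have $\triangle_{\theta+2\pi/3}=\triangle_\theta$ and $\triangle_{\theta+\pi}=-\triangle_\theta$.

**Definition 1.** Let $K$ be a compact convex set. If $K$ contains $c+\triangle_\theta$ and $c'-\triangle_\theta$, we call the complex number
$$\frac{c-c'}{2iu_\theta}$$
an *offset of $K$ at $\theta$*. We call $\theta$ an *aligned direction* of $K$ if $K$ has a real offset $a\ge0$ at $\theta$.

If the offset is $a\ge0$, the sides of the two triangles parallel to $u_\theta$ are opposite sides of a rectangle in $K$. The other two sides of this rectangle have length $2(\rho+a)$.

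For real numbers $a$ and $b$, let $H(a,b)$ be the convex hull of the twelve points
$$\bigl(\pm\tfrac12,\pm(\rho+a)\bigr),\quad \bigl(0,\pm(2\rho-a)\bigr),\quad \bigl(\pm(\rho+b),\pm\tfrac12\bigr),\quad \bigl(\pm(2\rho-b),0\bigr).$$
These are the vertices of two opposite pairs of triangles, with offset $a$ at $0$ and offset $b$ at $\pi/2$. For example, $H(0,0)$ is a regular $12$-gon of area $1$. The next lemma is our counterpart of the perimeter formula for the $12$-gon in [10].

**Lemma 2.** *If $a\ge0$, then $\|H(a,b)\|\ge1-6\min\{a,\eta\}\,b$. In particular, $\|H(a,b)\|\ge1$ for all real $a,b$ with $ab\le0$.*

*Proof.* If $a>\eta$, then $H(\eta,b)\subseteq H(a,b)$, because $2\rho-\eta=\frac12$. So we may assume $0\le a\le\eta$. Then
$$0<\rho+a<\tfrac12\le2\rho-a.$$
At these four heights, half the length of the horizontal chord of $H(a,b)$ is at least $2\rho-b$, $\frac12$, $\rho+b$, and $0$, respectively. The chord length is a concave function of the height. Therefore
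$$
\begin{aligned}
\tfrac12\|H(a,b)\|&\ge(\rho+a)(2\rho-b+\tfrac12)+(\tfrac12-\rho-a)(\tfrac12+\rho+b)+(2\rho-a-\tfrac12)(\rho+b)\\
&=3\rho^2+\tfrac14-3ab=\tfrac12-3ab.
\end{aligned}
$$
The second statement follows since $H(b,a)$ is a mirror image of $H(a,b)$. ∎

Symmetrization extends this bound to positions that are not symmetric.

**Lemma 3.** *Let $K$ be a compact convex set with $\|K\|<1$. Suppose that $K$ has a real offset $a$ at $\theta$ and an offset $w$ at $\theta+\pi/2$.*

1. *We have $a\operatorname{Re}w>0$.*
2. *If $a\ge0$ and the width of $K$ along $u_\theta$ is $1+d$, then $0\le d<2\eta$ and*
$$3\min\{a,\eta\}\,(2\eta-d)\ge1-\|K\|.$$

*Proof.* We may assume $\theta=0$. Put $b=\operatorname{Re}w$, and let $1+d$ be the horizontal width of $K$. Since $K$ contains a horizontal unit segment, $d\ge0$.

The first pair of triangles gives two vertical segments in $K$ of length $2|\rho+a|$ at horizontal distance $1$. Its two remaining vertices span a vertical segment of length $2|2\rho-a|$. The second pair has two vertical unit sides at horizontal distance $2|\rho+b|$. Its two remaining vertices are at horizontal distance $2|2\rho-b|\le1+d$.

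Apply Steiner symmetrization to $K$ about the $x$-axis and then about the $y$-axis. The result $K^*$ is convex and has area $\|K\|$. By the previous paragraph, it contains $H(a,b)$ and the points $(\pm\frac{1+d}2,0)$. Lemma 2 now gives $ab>0$.

Suppose that $a\ge0$. Then $b>0$, and $4\rho-2b\le1+d$ gives $b\ge\eta-d/2$. So $b_0=\max\{0,\eta-d/2\}$ satisfies $0\le b_0\le b$ and $0<2\rho-b_0\le\frac{1+d}2$. Hence $H(a,b_0)\subseteq K^*$, and Lemma 2 gives $\|K\|\ge1-6\min\{a,\eta\}b_0$. Since $\|K\|<1$, we have $b_0>0$, that is, $b_0=\eta-d/2>0$. ∎

We record the numerical form of Lemma 3 that is needed at the end of the proof.

**Corollary 4.** *Let $K$ be a compact convex $T$-covering of $S_{\mathsf e}$ with $\|K\|\le\alpha$. Suppose that $K$ has an offset $a\ge0$ at $\theta$ and width $1+d$ along $u_\theta$. Put $g=\frac34d-a$. Then*
$$d<0.102,\qquad g<0.006,\qquad d(\rho+g)<0.0297.$$

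*Proof.* A covering has an offset in every direction, so Lemma 3 applies. With $r=2\eta-d>0$, it gives
$$\min\{a,\eta\}\,r\ge\frac{1-\alpha}{3}>0.00409.$$
Since $\eta<0.07736$, we get $r>0.0528$ and hence $d<0.102$. By the inequality of arithmetic and geometric means,
$$g<\frac{3\eta}2-\Bigl(\frac{3r}4+\frac{0.00409}r\Bigr)\le\frac{3\eta}2-\sqrt{0.01227}<0.1161-0.1107<0.006.$$
If $d\le0.1$, then $d(\rho+g)<0.1\cdot0.2947<0.0297$. If $d>0.1$, then $r<0.0548$ and so $a>0.0746$. In this case $g<0.0765-0.0746=0.0019$, and $d(\rho+g)<0.102\cdot0.2906<0.0297$. ∎

## 4 Covering of all equilateral triangles

In this section, we prove Theorem 2. We first find two aligned directions that are far from parallel. We then compare the covering with the rhombus that they determine.

### 4.1 Two aligned directions

**Lemma 4.** *A compact convex $T$-covering $K$ of $S_{\mathsf e}$ with $\|K\|<1$ has two aligned directions $\theta_1,\theta_2$ with $\pi/3\le\theta_2-\theta_1\le2\pi/3$.*

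*Proof.* Let $K_\varepsilon$ be the closed $\varepsilon$-neighborhood of $K$, with $\varepsilon>0$ so small that $\|K_\varepsilon\|<1$. We first construct a continuous function $c$ of period $2\pi/3$ such that $c(\theta)+\triangle_\theta\subseteq K_\varepsilon$ for all $\theta$.

Take a $2\pi/3$-periodic grid of angles with step at most $\varepsilon$. At the grid points, choose $c$ periodically so that $c(\theta)+\triangle_\theta\subseteq K$, and interpolate linearly between them. If $\theta$ lies between consecutive grid points $\theta'$ and $\theta''$, then $c(\theta')+\triangle_\theta$ and $c(\theta'')+\triangle_\theta$ lie in $K_\varepsilon$. By convexity, so does $c(\theta)+\triangle_\theta$.

Now
$$w(\theta)=\frac{c(\theta)-c(\theta+\pi)}{2iu_\theta}$$
is an offset of $K_\varepsilon$ at $\theta$, and it is continuous in $\theta$. The periodicity of $c$ gives
$$w(\theta+\pi/3)=e^{2\pi i/3}\,w(\theta),\qquad w(\theta+\pi)=w(\theta). \tag{2}$$
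By Lemma 3(1), $w$ never vanishes. Let $\psi:\mathbb R\to\mathbb R$ be a continuous argument of $w$. By (2), there is a constant $\kappa\in\frac{2\pi}3+2\pi\mathbb Z$ with
$$\psi(\theta+\pi/3)=\psi(\theta)+\kappa\quad\text{for all }\theta.$$
In particular, $\psi$ takes every real value.

We claim that $\kappa\ne2\pi/3$. Put $D(\theta)=\psi(\theta+\pi/2)-\psi(\theta)$. By (2), the function $\cos D(\theta)$ has periods $\pi/3$ and $\pi/2$. By Lemma 3(1), it is positive whenever $w(\theta)$ is real. If $\psi(\theta)$ is a multiple of $\pi/3$, then one of $w(\theta)$, $w(\theta+\pi/3)$, $w(\theta+2\pi/3)$ is real. It follows that
$$\cos D(\theta)>0\quad\text{whenever $\psi(\theta)$ or $\psi(\theta+\pi/2)$ is a multiple of $\pi/3$.} \tag{3}$$

Suppose that $\kappa=2\pi/3$. Then $D(\theta)+D(\theta+\pi/2)=3\kappa=2\pi$, so $D(\theta_0)=\pi$ for some $\theta_0$. The two functions $\psi(\theta)$ and $\psi(\theta+\pi/2)-\pi$ agree at $\theta_0$. Let $I$ be a closed interval between consecutive multiples of $\pi/3$ that contains their common value. Let $\theta\ge\theta_0$ be the first angle at which one of the two functions is at an endpoint of $I$. It exists because $\psi$ tends to $+\infty$. Both values still lie in $I$, so $|D(\theta)-\pi|\le\pi/3$. This contradicts (3) and proves the claim.

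Thus either $\kappa=-4\pi/3$ or $|\kappa|>2\pi$. In both cases a multiple of $2\pi$ lies between $\kappa$ and $2\kappa$. Choose $\theta_1\in[0,\pi]$ with $\psi(\theta_1)\in2\pi\mathbb Z$, which is possible since $w$ has period $\pi$. As $\theta$ runs from $\theta_1+\pi/3$ to $\theta_1+2\pi/3$, the difference $\psi(\theta)-\psi(\theta_1)$ goes from $\kappa$ to $2\kappa$. So $\psi(\theta_2)\in2\pi\mathbb Z$ for some $\theta_2$ in this range. Both $w(\theta_1)$ and $w(\theta_2)$ are positive real numbers, and the lemma holds for $K_\varepsilon$.

Finally, let $\varepsilon\to0$. The two angles and the centers of the four triangles are bounded, so they converge along a subsequence. The limiting triangles lie in $K$, and the limiting offsets are real and nonnegative. ∎

### 4.2 Comparison with a rhombus

From now on, $K$ is a convex $T$-covering of $S_{\mathsf e}$ with $\|K\|\le\alpha$. It has interior points and finite area, so it is compact. Let $\theta_1,\theta_2$ be as in Lemma 4, and put
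$$\delta=|\theta_2-\theta_1-\pi/2|\in[0,\pi/6].$$
For $j=1,2$, fix a pair of triangles in $K$ with offset $a_j\ge0$ at $\theta_j$. Let $R_j\subseteq K$ be the rectangle given by this pair, and let $1+d_j$ be the width of $K$ along $u_{\theta_j}$. By Corollary 4, $0\le d_j<0.102$.

We use the oblique coordinates $X=\langle z,u_{\theta_1}\rangle$ and $Y=\langle z,u_{\theta_2}\rangle$. Let $m$ denote area in these coordinates, so that $m(\cdot)=\|\cdot\|\cos\delta$. Translate $K$ so that $R_1$ has two sides on the lines $X=0$ and $X=1$, and $R_2$ has two sides on the lines $Y=0$ and $Y=1$. Let $\Pi$ be the rhombus $0\le X,Y\le1$. The ranges of $X$ and $Y$ on $K$ are intervals $[-\xi_0,1+\xi_1]$ and $[-\zeta_0,1+\zeta_1]$, where
$$\xi_0,\xi_1,\zeta_0,\zeta_1\ge0,\qquad \xi_0+\xi_1=d_1,\qquad \zeta_0+\zeta_1=d_2.$$

We first bound the part of $K$ outside the rhombus.

**Lemma 5.** $m(K\setminus\Pi)\ge\bigl((\rho+a_1)d_1+(\rho+a_2)d_2\bigr)\cos\delta-d_1d_2$.

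*Proof.* Along each of the two sides of $R_1$ on $X=0$ and $X=1$, the coordinate $Y$ varies by $2(\rho+a_1)\cos\delta$. Join these sides to points of $K$ with $X=-\xi_0$ and $X=1+\xi_1$, respectively. The two resulting triangles show that
$$m\bigl(K\cap\{X\notin[0,1]\}\bigr)\ge(\rho+a_1)d_1\cos\delta.$$
In the same way, $m\bigl(K\cap\{Y\notin[0,1]\}\bigr)\ge(\rho+a_2)d_2\cos\delta$. The union of these two sets is $K\setminus\Pi$. Their intersection lies in four coordinate rectangles of total measure $(\xi_0+\xi_1)(\zeta_0+\zeta_1)=d_1d_2$. ∎

Next we bound the part of the rhombus that $K$ misses. At a corner $v$ of $\Pi$, we use the local coordinates $x\in\{X,1-X\}$ and $y\in\{Y,1-Y\}$ that vanish at $v$. Thus $x=\langle z-v,n\rangle$ and $y=\langle z-v,n'\rangle$, where $n=\pm u_{\theta_1}$ and $n'=\pm u_{\theta_2}$. We attach four numbers $\tau,k,\xi,\zeta$ to $v$:

- $\pi/3+\tau$ is the angle between $n$ and $n'$, and $k=1-\cos\tau$;
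- $1+\xi$ and $1+\zeta$ are the maxima of $x$ and $y$ on $K$.

Two opposite corners have $\tau=\pi/6+\delta$, and the other two have $\tau=\pi/6-\delta$. Write $k_+$ and $k_-$ for the corresponding values of $k$. Then
$$k_++k_-=2-\sqrt3\cos\delta\le\tfrac12,\qquad k_+-k_-=\sin\delta. \tag{4}$$
As $v$ runs over the corners, $(\xi,\zeta)$ runs over the four pairs $(\xi_p,\zeta_q)$ with $p,q\in\{0,1\}$. The pairs at two opposite corners add up to $(d_1,d_2)$.

Let $C_v$ be the possibly degenerate triangle with vertices $(0,0)$, $(k+\xi,0)$, and $(0,k+\zeta)$ in local coordinates. Let $Q_v$ be the quadrant $x\ge\xi$, $y\ge\zeta$.

**Lemma 6.** *The set $\Pi\setminus K$ lies in the union of the four triangles $C_v$. At each corner, in local coordinates,*
$$(C_v\cap Q_v)\setminus K\subseteq N_\tau+(\xi,\zeta).$$

*Proof.* Fix $v$ and $t\in[0,\tau]$. Within the angle between $n$ and $n'$, let $f_t$ be the unit vector at angle $t$ from $n$, and let $f'_t$ be the unit vector at angle $\tau-t$ from $n'$. The angle between $f_t$ and $f'_t$ is $\pi/3$. Since $K$ covers $S_{\mathsf e}$, there is a point $z$ with $z,\,z+f_t,\,z+f'_t\in K$. For any such $z$, we have $x(z)+\cos t\le1+\xi$ and $y(z)+\cos(\tau-t)\le1+\zeta$. In other words,
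$$\gamma_\tau(t)+(\xi,\zeta)\ \text{ dominates }\ z. \tag{5}$$

Consider the pair of triangles fixed at $\theta_1$. Each has a side parallel to $n$ that runs from $x=0$ to $x=1$, and the two triangles point in opposite directions. So one of them has vertices $z,\,z+f_0,\,z+f'_0$ with $x(z)=0$. By (5), the chord $K\cap\{x=0\}$ contains a point with $y\le k+\zeta$.

Let $k'$ and $\zeta'$ be the numbers attached to the other corner on the line $x=0$. The same argument there gives a point of the chord with $y\ge1-k'-\zeta'$. By (4),
$$k+\zeta+k'+\zeta'\le\tfrac12+d_2<1.$$
Hence the chord contains the whole segment $k+\zeta\le y\le1-k'-\zeta'$. The other three sides of $\Pi$ are treated in the same way, using the pair at $\theta_2$ and $t=\tau$ for the sides $Y=0$ and $Y=1$. Thus $K$ contains the octagon spanned by the two vertices $(k+\xi,0)$ and $(0,k+\zeta)$ of each $C_v$. This proves the first statement.

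Now let $p\in C_v\setminus K$. There is a linear function $L=\mu x+\mu'y$ with $L(p)<\min_KL$. The point $p$ is a convex combination of the vertices of $C_v$, and the vertices $(k+\xi,0)$ and $(0,k+\zeta)$ lie in $K$. Therefore
$$0=L(v)\le L(p)<\min\{\mu(k+\xi),\ \mu'(k+\zeta)\},$$
and so $\mu,\mu'>0$. It follows that $p$ dominates no point of $K$. By (5), $p-(\xi,\zeta)$ dominates no point of $\gamma_\tau$. If $p\in Q_v$, this means that $p-(\xi,\zeta)\in N_\tau$. ∎

**Lemma 7.**
$$m(\Pi\setminus K)\le2\nu\bigl(\tfrac\pi6+\delta\bigr)+2\nu\bigl(\tfrac\pi6-\delta\bigr)+(2-\sqrt3\cos\delta)(d_1+d_2)+\bigl(\tfrac12-k_+^2\bigr)d_1d_2.$$

*Proof.* By Lemma 6, a corner $v$ contributes at most $\nu(\tau)+m(C_v\setminus Q_v)$. Put $M=(k+\xi)(k+\zeta)$, so that $m(C_v)=M/2$. We first show that, at every corner,
$$m(C_v\setminus Q_v)\le k(\xi+\zeta)+\tfrac12\xi\zeta. \tag{6}$$
If $k^2\le\xi\zeta$, then $k\le\xi+\zeta$, and already $M/2$ is at most the right side of (6). If $k^2>\xi\zeta$, then $C_v\cap Q_v$ is a homothetic copy of $C_v$ with ratio
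$$1-\frac{\xi}{k+\xi}-\frac{\zeta}{k+\zeta}=\frac{k^2-\xi\zeta}M.$$
In this case
$$m(C_v\setminus Q_v)=\frac{M^2-(k^2-\xi\zeta)^2}{2M}=k(\xi+\zeta)-\frac{k^2(\xi-\zeta)^2}{2M}, \tag{7}$$
and (6) follows again.

We improve (6) at the two corners with $\tau=\pi/6+\delta$. There $0.13<1-\sqrt3/2\le k_+\le\frac12$ and $\xi,\zeta<0.102$. So (7) applies, and $M<1$. Using $(\xi-\zeta)^2=(\xi+\zeta)^2-4\xi\zeta$ and $2k_+^2\le\frac12$, we get
$$m(C_v\setminus Q_v)\le k_+(\xi+\zeta)+\tfrac12\xi\zeta-\tfrac12k_+^2(\xi+\zeta)^2. \tag{8}$$

Add (8) for these two corners and (6) for the other two. The linear terms sum to $(k_++k_-)(d_1+d_2)$, and the terms $\frac12\xi\zeta$ sum to $\frac12d_1d_2$. The two values of $\xi+\zeta$ in (8) add up to $d_1+d_2$. So the two subtracted terms total at least $\frac14k_+^2(d_1+d_2)^2\ge k_+^2d_1d_2$. The lemma follows from (4). ∎

### 4.3 Proof of Theorem 2

Let $K$ be as in Section 4.2, so that $\|K\|\le\alpha$. We show that $K$ is congruent to $\Lambda$.

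By (1),
$$1-2\nu\bigl(\tfrac\pi6+\delta\bigr)-2\nu\bigl(\tfrac\pi6-\delta\bigr)=A(\delta)\cos\delta,$$
where
$$A(\delta)=2\sqrt3+\frac\pi6-3\sec\delta+\sqrt3\,\delta\tan\delta.$$
By (4), $k_+\ge\sin\delta$. Hence $k_+^2\ge(1+\cos\delta)(1-\cos\delta)\ge\frac32(1-\cos\delta)$, and
$$\bigl(\tfrac32-k_+^2\bigr)d_1d_2\le\tfrac32d_1d_2\cos\delta\le\tfrac34(d_1^2+d_2^2)\cos\delta.$$
We insert Lemmas 5 and 7 into the identity
$$\|K\|\cos\delta=1+m(K\setminus\Pi)-m(\Pi\setminus K)$$
and divide by $\cos\delta$. With $g_j=\frac34d_j-a_j$ and $\sqrt3=6\rho$, the result is
$$\|K\|\ge A(\delta)+\sum_{j=1}^2d_j\,(7\rho-2\sec\delta-g_j). \tag{9}$$

We reduce (9) to the two extreme values of $\delta$. Since $\sec(\pi/6)=4\rho$, there is $\lambda\in[0,1]$ with $\sec\delta=(1-\lambda)+4\rho\lambda$. We have $A(0)=\alpha$ and $A(\pi/6)=\pi/3$. For $0<\delta\le\pi/6$, the quotient
$$\frac{A(\delta)-\alpha}{\sec\delta-1}=\sqrt3\,\delta\cot\frac\delta2-3$$
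is decreasing in $\delta$. Therefore $A(\delta)-\alpha\ge\lambda(\pi/3-\alpha)$, and (9) gives
$$\|K\|-\alpha\ge(1-\lambda)\sum_{j=1}^2d_j(7\rho-2-g_j)+\lambda\Bigl(\frac\pi3-\alpha-\sum_{j=1}^2d_j(\rho+g_j)\Bigr). \tag{10}$$

We have $7\rho-2>0.02$ and $\pi/3-\alpha=0.059497\ldots>2\cdot0.0297$. By Corollary 4, each factor $7\rho-2-g_j$ is positive, and so is the expression multiplying $\lambda$. The left side of (10) is at most $0$. Hence $\lambda=0$, $d_1=d_2=0$, and $\|K\|=\alpha$.

It follows that $\delta=0$, so $\Pi$ is a unit square. At every corner, $\tau=\pi/6$ and $\xi=\zeta=0$, so $C_v\subseteq Q_v$. By Lemma 6, $K$ contains the copy of $\Lambda$ inscribed in $\Pi$. The two convex bodies have the same area, so they coincide. ∎

## 5 Conclusion

We determined the smallest-area convex covering of the planar sets of unit diameter under translation, and also under translation and rotations by multiples of $2\pi/3$. In both cases it is the rounded square $\Lambda$ of area $2\sqrt3+\pi/6-3$, and the equilateral triangles alone force this answer. The argument does not give the smallest-area $G_k$-coverings of $S_{\mathsf d}$ for $k=2$ or $k\ge4$, because such a covering need not contain a triangle in every orientation. We leave these cases open, together with the translative problem for nonconvex coverings and in three dimensions.
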